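\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\title{Dependence and Uniform Isolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\dom}{\mathrm{dom}}
\newcommand{\ID}{\mathrm{ID}}
\newcommand{\vc}{\mathrm{vc}}
\newcommand{\dpr}{\mathrm{dp}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rest}{{\upharpoonright}}

\begin{document}

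\begin{abstract}
 Let $\varphi(x;y)$ be a dependent formula of independence dimension $d$. Guingona proved that every $\varphi$-type has a $\varphi$-isolated elementary $\varphi$-extension with at most $2d$ new parameters, and that the total number of parameters needed to isolate it cannot be bounded. We show that isolation up to an error $\eps$ needs only $O((d/\eps)^2 \log^2(d/\eps))$ parameters in total. This yields uniform honest definitions with $O(d^2 \log^2 d)$ parameters, where the previous bounds were at least exponential in $d$. For exact isolation, we replace $2d$ by twice a local dp-rank, and we remove the factor $2$ when $\varphi$ is stable.
\end{abstract}

\maketitle

\section{Introduction}\label{Section_intro}

Types for a stable formula are definable over their domains, and the definition can be chosen uniformly \cite{shelah}. Guingona \cite{guingona} found a counterpart of the first half of this statement for a dependent formula $\varphi(x;y)$. If $p$ is a $\varphi$-type over $B \subseteq M$, then $p$ follows from a consistent finite conjunction of instances of $\varphi$ and $\neg\varphi$. The parameters lie in $B'$ for some elementary extension $(N;B')$ of the pair $(M;B)$, and at most $2d$ of them lie outside $B$, where $d = \ID(\varphi)$. He also showed that the length of the conjunction cannot be bounded, even for stable $\varphi$. We strengthen his theorem in two ways (Theorem \ref{main} below).

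First, we make it uniform. We allow several conjunctions over one set $C \subseteq B'$, with weights summing to $1$, and ask that each formula of $p$ follow from conjunctions of total weight at least $1-\eps$. The case $\eps = 0$ is Guingona's notion. For $\eps > 0$, we show that $O((d/\eps)^2\log^2(d/\eps))$ parameters suffice, counting both old and new ones. Second, for $\eps = 0$, we bound the number of new parameters by twice a local dp-rank of $p$. This rank is at most the VC-density of $\varphi$, and can be far smaller than $d$. In an o-minimal theory, for instance, $2|x|$ new parameters suffice for every formula $\varphi(x;y)$.

Later work obtained uniformity by passing from isolation to definability. Chernikov and Simon \cite{cs1} developed an idea of \cite{guingona} into honest definitions, and made these uniform in dependent theories \cite{cs2}. For a single dependent formula, Eshel and Kaplan \cite{ek} proved uniform definability of types over finite sets, building on the sample compression scheme of Moran and Yehudayoff \cite{my}. Bays, Kaplan and Simon \cite{bks} then obtained uniform honest definitions, by writing each $\varphi$-type as a rounded average of compressible types. The number of parameters supplied by the proofs in \cite{ek} and \cite{bks} is at least exponential in $d$. We reduce it to $O(d^2\log^2 d)$ in both theorems (Corollary \ref{honest}). Example \ref{expo} shows that averaging compressible types cannot give a polynomial bound.

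The closest earlier work is the recent sample compression scheme of size $O(d^2\log^2 d)$ due to Cai et al.\ \cite{cai}. In our language, their scheme fixes an arbitrary ordering of the complete $\varphi$-types and lets the least extension of each type over $C$ cast a vote. Such an ordering need not be definable, and a type over $C$ need not imply the vote cast for it. So their theorem gives neither isolation nor a defining formula. We take from \cite{cai} the plan of raising an entropy in rounds at a small cost in error, the sampling of parameters from a dual weight, the final net, and the encoding of weights by reweighting. The main new step is Lemma \ref{stop}, which lets the process stop with actual implications. Like \cite{cai}, it uses a maximal lottery \cite{fishburn}, but ours is a lottery on weightings of the parameters rather than on types. A related use of lotteries occurs in committee selection \cite{jmw}. We do not improve the size of the compression scheme in \cite{cai}. Our argument for exact isolation refines the good configurations of \cite{guingona}, which go back to Shelah \cite{shelah900}, using Morley sequences as in \cite{cs1}.

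Section \ref{Section_defs} contains the definitions, the main theorem and its corollaries. The proofs are in Section \ref{Section_proof}. Section \ref{Section_stable} treats stable formulas and gives lower bounds.

\section{Definitions and The Uniform Isolation Theorem}\label{Section_defs}

Let $T$ be a complete theory in a language $L$, and let $\varphi(x;y)$ be a partitioned formula, where $x$ and $y$ are finite tuples. A \emph{parameter} is a tuple of the sort of $y$. Write $\varphi^1 = \varphi$ and $\varphi^0 = \neg\varphi$. For a set $B$ of parameters, $S_\varphi(B)$ is the set of complete $\varphi$-types with domain $B$. We also view $p \in S_\varphi(B)$ as a function $B \to \{0,1\}$, so that $\varphi(x;b)^{p(b)} \in p$. By compactness, $S_\varphi(B)$ is closed in $\{0,1\}^B$. Logarithms are to base $2$, and constants in $O(\cdot)$ are absolute unless we say otherwise.

\begin{defn}
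 A finite set $A$ of parameters is \textbf{$\varphi$-independent} if $|S_\varphi(A)| = 2^{|A|}$. The \textbf{independence dimension} $\ID(\varphi)$ is the supremum of the sizes of such sets, and $\varphi$ is \textbf{dependent} if $\ID(\varphi)$ is finite. The \textbf{VC-density} $\vc(\varphi)$ is the infimum of the $r$ for which $|S_\varphi(A)| / |A|^r$ is bounded over all finite nonempty $A$.
\end{defn}

If $B$ is a set of parameters from $M \models T$, then $(M;B)$ is the expansion of $M$ by a predicate for $B$. The next definition is from \cite{guingona}.

\begin{defn}
 A $\varphi$-type is \textbf{$\varphi$-isolated} if one of its finite subtypes implies it. A $\varphi$-type $p'$ is an \textbf{elementary $\varphi$-extension} of $p \in S_\varphi(B)$ if $p \subseteq p'$ and $\dom(p') \subseteq B'$ for some $(N;B') \succeq (M;B)$.
\end{defn}

\begin{defn}\label{epsiso}
 Let $p$ be a $\varphi$-type and $\eps \ge 0$. A finite set $C$ of parameters \textbf{$\eps$-isolates} $p$ if there is a probability measure $\nu$ on $S_\varphi(C)$ such that
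 \[
  \nu \{ q \in S_\varphi(C) : q \vdash \psi \} \ge 1 - \eps \quad \text{for every formula } \psi \in p .
 \]
\end{defn}

Thus $C$ $0$-isolates $p$ exactly when some $q \in S_\varphi(C)$ implies $p$. In that case $p \cup q$ is a $\varphi$-isolated extension of $p$.

\begin{defn}
 For $p \in S_\varphi(B)$, let $\dpr_\varphi(p)$ be the supremum of the $n$ with the following property. In some elementary extension there are $a \models p$ and $\QQ$-indexed sequences of parameters $I_0, \dots, I_{n-1}$, mutually indiscernible over $B$, such that the truth value of $\varphi(a;y)$ is nonconstant on each $I_i$.
\end{defn}

This localizes the definition of dp-rank by mutually indiscernible sequences \cite{kou}, so $\dpr_\varphi(p)$ is at most the dp-rank of the partial type $p$. It differs from the local dp-rank of \cite{gh}, which uses a single sequence.

\begin{thm}[The uniform isolation theorem]\label{main}
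 The following conditions on $\varphi(x;y)$ are equivalent.
 \begin{itemize}
  \item [(i)] $\varphi$ is dependent.
  \item [(ii)] Every $\varphi$-type $p$ has a $\varphi$-isolated elementary $\varphi$-extension $p'$.
  \item [(iii)] For every $\eps \in (0,1/2]$ there is $k < \omega$ such that, for all $M \models T$, $B$ from $M$ and $p \in S_\varphi(B)$, there are $(N;B') \succeq (M;B)$ and $C \subseteq B'$ such that $|C| \le k$ and $C$ $\eps$-isolates $p$.
 \end{itemize}
 Moreover, suppose that these conditions hold, and let $d = \max(\ID(\varphi),1)$.
 \begin{itemize}
  \item [(a)] In (ii) we can arrange that $|\dom(p') - \dom(p)| \le 2 \cdot \dpr_\varphi(p)$, and $\dpr_\varphi(p) \le \vc(\varphi) \le \ID(\varphi)$.
  \item [(b)] In (iii) we can take $k = O\big( (d/\eps)^2 \log^2 (d/\eps) \big)$.
 \end{itemize}
\end{thm}

The theorem of \cite{guingona} is the equivalence of (i) and (ii), with the bound $2 \cdot \ID(\varphi)$. The first corollary gives a bound that depends only on $|x|$.

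\begin{cor}[Isolation in dp-minimal theories]\label{dpmin}
 If $T$ is one-sorted and dp-minimal, then every $\varphi$-type has a $\varphi$-isolated elementary $\varphi$-extension with at most $2|x|$ new parameters.
\end{cor}

\begin{proof}
 Dp-rank is subadditive \cite[Theorem 4.8]{kou}, so every partial type in $x$ has dp-rank at most $|x|$. Apply Theorem \ref{main}(a).
\end{proof}

For example, in the real field let $\varphi(x;y)$ say that $y_0 + y_1 x + \dots + y_m x^m > 0$. Then $\ID(\varphi)$ tends to infinity with $m$, but two new parameters always suffice.

For $p \in S_\varphi(B)$, let $p^+ = \{ b \in B : p(b) = 1 \}$. The next corollary uses the finitary form of (iii), Proposition \ref{finitary}, and is proved at the end of Section \ref{Section_proof}.

\begin{cor}[Honest definitions with polynomially many parameters]\label{honest}
 Suppose that $\ID(\varphi) \le d$, where $d \ge 2$. There is an $L$-formula $\theta(y;\overline{z})$, where $\overline{z}$ consists of $O(d^2 \log^2 d)$ tuples of the sort of $y$, with the following property. For every $B$ with $|B| \ge 2$, every $p \in S_\varphi(B)$ and every finite $A \subseteq B$, there is $\overline{c}$ from $B$ such that
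 \[
  A \cap p^+ \subseteq \theta(B; \overline{c}) \subseteq p^+ .
 \]
 In particular, if $B$ is finite, then $\theta(y;\overline{c})$ defines $p$ for some $\overline{c}$ from $B$.
\end{cor}

The same formula gives a uniform and honest version of the elementary stable embeddability of \cite{guingona}.

\begin{cor}[Uniform elementary stable embeddability]
 Let $\varphi$ and $\theta$ be as in Corollary \ref{honest}, let $|B| \ge 2$, and let $(N;B') \succeq (M;B)$ be sufficiently saturated. For every $a$ from $M$ there is $\overline{c}$ from $B'$ such that $\varphi(a;B) \subseteq \theta(B';\overline{c}) \subseteq \varphi(a;B')$.
\end{cor}

\begin{proof}
 The conditions on $\overline{c}$ form a set of formulas over $B \cup \{a\}$ in the language of the pair. By Corollary \ref{honest}, this set is finitely satisfiable in $(M;B)$.
\end{proof}

\section{The Proof of the Uniform Isolation Theorem}\label{Section_proof}

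We use the following standard results. In (1)--(3), $\mathcal{F}$ is a family of subsets of a set $X$, of VC-dimension at most $D$, where $D \ge 1$.

\begin{fact}\label{facts}\
 \begin{itemize}
  \item [(1)] \textup{(Sauer--Shelah; see \cite[Chapter 6]{simon}.)} On a set of size $n$, $\mathcal{F}$ has at most $\sum_{i \le D} \binom{n}{i}$ traces. This is at most $(n+1)^D$, and at most $(en/D)^D$ if $n \ge D$. The dual family has VC-dimension less than $2^{D+1}$.
  \item [(2)] \textup{(Approximations \cite{vc}.)} For each $\eta > 0$ there is $n = n(D,\eta)$ such that every finitely supported probability measure on $X$ agrees within $\eta$, on all members of $\mathcal{F}$, with the empirical measure of some $n$-tuple from its support.
  \item [(3)] \textup{(Nets \cite{hw}.)} For $0 < \eta \le 1/2$ and every finitely supported probability measure on $X$, some set of size $O((D/\eta)\log(D/\eta))$ meets every member of $\mathcal{F}$ of measure at least $\eta$.
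  \item [(4)] \textup{(Von Neumann's minimax theorem.)} A function that is affine in each of two variables, ranging over nonempty polytopes, has a saddle point.
 \end{itemize}
\end{fact}

We first dispose of the implications to (i). Suppose that $\varphi$ is independent. Choose an infinite $B$ all of whose finite subsets are $\varphi$-independent. The same then holds of $B'$ for each $(N;B') \succeq (M;B)$, so no finite $\varphi$-type over $B'$ implies a member of $S_\varphi(B)$. Hence (ii) fails. Given $k$, choose instead a $\varphi$-independent $B$ of size $k+1$. Then $B' = B$. If $C \subseteq B$ and $b \in B - C$, no type over $C$ implies $\varphi(x;b)$ or its negation. Hence (iii) fails.

From now on $\varphi$ is dependent, $B$ is a nonempty set of parameters from $M \models T$, and $p \in S_\varphi(B)$.

\subsection*{Exact isolation}

\begin{lem}\label{ranks}
 $\dpr_\varphi(p) \le \vc(\varphi) \le \ID(\varphi)$.
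\end{lem}

\begin{proof}
 The second inequality follows from Fact \ref{facts}(1). For the first, let $a$ and $I_i = (b_{i,j} : j \in \QQ)$, for $i < n$, witness that $\dpr_\varphi(p) \ge n \ge 1$. Choose $u_i < v_i$ so that $\varphi(a;b_{i,u_i})$ and $\varphi(a;b_{i,v_i})$ have different truth values. Let $A_m = \{ b_{i,j} : i < n,\ j = 0, \dots, m \}$.

 Given $\sigma : n \to m$, map $\{0,\dots,m\}$ increasingly into the $i$th row so that $\sigma(i)$ and $\sigma(i)+1$ go to $u_i$ and $v_i$. By mutual indiscernibility, some type in $S_\varphi(A_m)$ changes value between $b_{i,\sigma(i)}$ and $b_{i,\sigma(i)+1}$ for every $i < n$. Since $\varphi$ is dependent, there is a finite bound $r$ on the number of changes of value of $\varphi$ along an indiscernible sequence \cite[Chapter 2]{simon}. So each type arises from at most $r^n$ functions $\sigma$. Therefore $|S_\varphi(A_m)| \ge (m/r)^n$, while $|A_m| \le n(m+1)$. This gives $\vc(\varphi) \ge n$.
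\end{proof}

Work in a monster model of the theory of $(M;B)$. For an ultrafilter $\cD$ on $B$, let $q_\cD$ be its global average type, and let $t_\cD \in \{0,1\}$ be the limit of $p(b)$ along $\cD$. The type $q_\cD$ is $B$-invariant and contains the predicate for $B$. Also,
\begin{equation}\label{limit}
 \text{if } a \models p \text{ and } e \models q_\cD \rest Ba, \text{ then } \models \varphi(a;e)^{t_\cD}.
\end{equation}

\begin{lem}\label{deviate}
 Let $p' \supseteq p$ be a $\varphi$-type with $\dom(p') - B$ finite. If $p'$ is not $\varphi$-isolated, then there are an ultrafilter $\cD$ on $B$ and $c \models q_\cD \rest \dom(p')$ such that $p' \cup \{ \varphi(x;c)^{1-t_\cD} \}$ is consistent.
\end{lem}

\begin{proof}
 For each finite $\Sigma$ with $p' - p \subseteq \Sigma \subseteq p'$, we have $\Sigma \nvdash p$. So there is $b_\Sigma \in B$ such that $\Sigma \cup \{ \varphi(x;b_\Sigma)^{1-p(b_\Sigma)} \}$ is consistent. Take an ultrafilter on the set of these $\Sigma$ that contains $\{ \Sigma : \Sigma \supseteq \Sigma_0 \}$ for every $\Sigma_0$. Let $\cD$ be its image under $\Sigma \mapsto b_\Sigma$. For each $\Sigma_0$, the formula $\exists x \, ( \bigwedge \Sigma_0 \wedge \varphi(x;y)^{1-t_\cD} )$ holds of $\cD$-almost every $b$, so it belongs to $q_\cD$. By compactness, any $c \models q_\cD \rest \dom(p')$ works.
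\end{proof}

\begin{defn}\label{chain}
 A \textbf{chain} of length $n$ consists of ultrafilters $\cD_i$ on $B$ and parameters $c_i, e_i$, for $i < n$, such that, with $q_i = q_{\cD_i}$ and $t_i = t_{\cD_i}$:
 \begin{itemize}
  \item [(i)] $c_i \models q_i \rest B c_{<i} e_{<i}$ and $e_i \models q_i \rest B c_{\le i} e_{<i}$ for all $i < n$;
  \item [(ii)] $p' = p \cup \{ \varphi(x;c_i)^{1-t_i}, \varphi(x;e_i)^{t_i} : i < n \}$ is consistent.
 \end{itemize}
\end{defn}

\begin{lem}\label{chainbound}
 Every chain has length at most $\dpr_\varphi(p)$.
\end{lem}

\begin{proof}
 For $i < n$, let $I_i = (b_{i,j} : j \in \QQ)$ be a Morley sequence of $q_i$ over $B I_{<i}$. List any finite part of this array row by row, with each row in increasing order. Since the $q_i$ are $B$-invariant, its type over $B$ is the corresponding product of the $q_i$. So this type depends only on the number of entries taken from each row. Hence the $I_i$ are mutually indiscernible over $B$, and $(b_{i,0}, b_{i,1})_{i<n}$ has the same type over $B$ as $(c_i,e_i)_{i<n}$. By condition (ii), some $a \models p$ makes $\varphi(a;y)$ nonconstant on each row.
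\end{proof}

We can now prove (ii) and (a) of Theorem \ref{main}. The empty chain exists, so by Lemmas \ref{ranks} and \ref{chainbound} there is a chain of maximal length $n \le \dpr_\varphi(p)$. Its type $p'$ is an elementary $\varphi$-extension of $p$ with at most $2n$ new parameters. Suppose that $p'$ is not $\varphi$-isolated. Take $\cD$ and $c$ from Lemma \ref{deviate}, let $a \models p' \cup \{\varphi(x;c)^{1-t_\cD}\}$, and let $e$ realize $q_\cD$ over $\dom(p') \cup \{c, a\}$. By (\ref{limit}), appending $\cD, c, e$ gives a longer chain, a contradiction.

\subsection*{Uniform isolation}

Let $d = \max(\ID(\varphi),1)$ and $S = S_\varphi(B)$. Thus $S$ is a compact subset of $\{0,1\}^B$ of VC-dimension at most $d$. For $f, g \in S$ and finite $C \subseteq B$, put
\[
 f \triangle g = \{ b \in B : f(b) \ne g(b) \}, \qquad [f]_C = \{ g \in S : g \rest C = f \rest C \} .
\]
Say that $f \rest C$ \emph{decides} $b$ if $g(b) = f(b)$ for all $g \in [f]_C$. Equivalently, $f \rest C \vdash \varphi(x;b)^{f(b)}$. We will deduce (iii), (b) and Corollary \ref{honest} from the following proposition. For the corollary, it matters that its first conclusion covers all of $B$.

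\begin{prop}\label{finitary}
 For $0 < \eps \le 1/2$ there is $k = O((d/\eps)^2 \log^2(d/\eps))$, depending only on $d$ and $\eps$, with the following property. For every finite $A \subseteq B$ there are $C \subseteq B$ with $|C| \le k$ and a finitely supported probability measure $\mu$ on $S$ such that:
 \begin{itemize}
  \item [(i)] $\mu \{ f : f(b) \ne p(b) \} \le \eps$ for all $b \in B$;
  \item [(ii)] $\mu \{ f : f \rest C \text{ does not decide } b \} \le \eps$ for all $b \in A$.
 \end{itemize}
\end{prop}

Fix $A$ and $\eps$. Let $\alpha = \eps/12$, and let $R \ge d$ be an integer to be chosen later.

\begin{defn}
 A \textbf{stage} is a pair $(C,\mu)$, where $C \subseteq B$ is finite and $\mu$ is a finitely supported probability measure on $S$. Its \textbf{error} is $\sup_{b \in B} \mu\{ f : f(b) \neq p(b) \}$. Its \textbf{entropy} is the Shannon entropy $H(f \rest C)$, where $f$ is distributed according to $\mu$.

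 A \textbf{weight} is a finitely supported function $\lambda : B \to [0,\infty)$. We write $\lambda(Y) = \sum_{b \in Y} \lambda(b)$ and $\|\lambda\| = \lambda(B)$. Given a stage $(C,\mu)$ and $f \in \supp(\mu)$, let
 \[
  \cl_f(\lambda) = \{ b \in A : \lambda(f \triangle g) \ge 1 \text{ for all } g \in [f]_C \text{ with } g(b) \ne f(b) \} .
 \]
 A \textbf{reduction} of $\lambda$ is a weight $\lambda'$ such that $\|\lambda'\| \le R$ and
 \[
  \mu \{ f : \cl_f(\lambda) \not\subseteq \cl_f(\lambda') \} \le \alpha .
 \]
 The stage is \textbf{final} if every weight $\lambda$ with $\|\lambda\| \le 3R$ has a reduction.
\end{defn}

The set $\cl_f(\lambda)$ increases with $\lambda$. If $\delta_b$ is the unit weight at $b \in A$, then $b \in \cl_f(\delta_b)$. We show first that a stage which is not final can be improved.

\begin{lem}\label{step}
 If $(C,\mu)$ is not final, then there is a stage $(C',\mu')$ with $|C'| \le |C| + 3R$ whose entropy is larger by at least $\alpha/8$ and whose error is larger by at most $\alpha/R$.
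\end{lem}

\begin{proof}
 Let $\lambda$ be a weight with $\|\lambda\| \le 3R$ and no reduction. For $f \in \supp(\mu)$, let
 \[
  O_f = \{ g \in [f]_C : (f \triangle g) \cap \cl_f(\lambda) \ne \emptyset \} .
 \]
 This set is clopen in $S$ and does not contain $f$. Each $g \in O_f$ satisfies $\lambda(f \triangle g) \ge 1$. A \emph{move} is a family $\kappa = (\kappa_f : f \in \supp(\mu))$, where $\kappa_f$ is a finitely supported probability measure on $O_f \cup \{f\}$. Put
 \[
  m(\kappa) = \sum_f \mu(f) \, \kappa_f(O_f), \qquad \ell_b(\kappa) = \sum_f \mu(f) \, \kappa_f \{ g : g(b) \ne f(b) \} .
 \]
 We claim that some move satisfies
 \begin{equation}\label{goodmove}
  m(\kappa) \ge \alpha/4 \quad \text{and} \quad \ell_b(\kappa) \le 2\alpha/R \text{ for all } b \in B .
 \end{equation}

 Fix a finite nonempty $Y \subseteq B$. Consider the game in which the minimizer chooses a weight $\lambda'$ supported in $Y$ with $\|\lambda'\| \le R/2$, the maximizer chooses a move $\kappa$, and the payoff is
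 \[
  m(\kappa) - \sum_{b \in Y} \lambda'(b) \ell_b(\kappa) = \sum_f \mu(f) \sum_{g \in O_f} \kappa_f(g) \big( 1 - \lambda'(f \triangle g) \big) .
 \]
 We may keep one member of $O_f$ for each restriction to $Y$, so the minimax theorem applies. For each choice of $\lambda'$, the weight $2\lambda'$ is not a reduction of $\lambda$. Hence, for a set of $f$ of measure greater than $\alpha$, there is $g \in O_f$ with $\lambda'(f \triangle g) < 1/2$. Moving these $f$ to such $g$, and leaving the others fixed, gives a payoff of at least $\alpha/2$. By the minimax theorem, a single move $\kappa$ satisfies
 \[
  m(\kappa) - (R/2) \, \ell_b(\kappa) \ge \alpha/2 \quad \text{for all } b \in Y .
 \]
 Thus $m(\kappa) \ge \alpha/2$ and $\ell_b(\kappa) \le 2m(\kappa)/R$ on $Y$. Multiply each $\kappa_f$ by $\alpha/(2m(\kappa))$ and put the remaining mass on $f$. Now $m(\kappa) = \alpha/2$ and $\ell_b(\kappa) \le \alpha/R$ on $Y$.

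 By Fact \ref{facts}(1), the family consisting of $O_f$ and the sets $\{ g \in S : g(b) \neq f(b) \}$, for $b \in B$, has VC-dimension bounded in terms of $d$. Apply Fact \ref{facts}(2) with $\eta = \alpha/(4R)$. We can then replace each $\kappa_f$ by the empirical measure of an $n$-tuple, with $n$ independent of $Y$, so that the inequalities in (\ref{goodmove}) hold for $b \in Y$. These inequalities define a nonempty closed subset of the compact space $\prod_f (O_f \cup \{f\})^n$, and this subset decreases as $Y$ grows. The claim follows.

 Fix $\kappa$ as in (\ref{goodmove}). Draw $f$ from $\mu$. Then, with probability $1/2$ let $g = f$, and with probability $1/2$ draw $g$ from $\kappa_f$. Let $\mu'$ be the law of $g$. For each $b \in B$ we have $\Pr[g(b) \ne f(b)] \le \alpha/R$, which gives the bound on the error. Also, $\Pr[g \in O_f] \ge \alpha/8$.

 In particular some $O_f$ is nonempty, so $\lambda \neq 0$. Draw $3R$ parameters independently from $\lambda/\|\lambda\|$. If $g \in O_f$, they all miss $f \triangle g$ with probability at most $(1 - 1/(3R))^{3R} < 1/2$. By averaging, there is a fixed $U \subseteq B$ with $|U| \le 3R$ and $\Pr[ g \rest U \ne f \rest U ] \ge \alpha/16$.

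 Let $u_f$ be the probability that $g \rest U \ne f \rest U$, conditional on $f$. Then $u_f \le 1/2$, so the binary entropy of $u_f$ is at least $2u_f$. Therefore $H(g \rest U \mid f) \ge 2 \, \EE u_f \ge \alpha/8$. Finally, $g \rest C = f \rest C$ is a function of $f$, so
 \begin{align*}
  H(g \rest (C \cup U)) &= H(g \rest C) + H(g \rest U \mid g \rest C) \\
  &\ge H(f \rest C) + H(g \rest U \mid f) \ge H(f \rest C) + \alpha/8 .
 \end{align*}
 Take $C' = C \cup U$.
\end{proof}

At a final stage, one could try to absorb the elements of $A$ into a weight one at a time, reducing after each step. This might lose measure $\alpha$ at every step, and $|A|$ is unbounded. The next lemma loses only $O(\alpha)$ in all.

\begin{lem}\label{stop}
 If $(C,\mu)$ is final, then there is a weight $\overline{\lambda}$ with $\|\overline{\lambda}\| \le R$ such that $\mu\{ f : b \notin \cl_f(2\overline{\lambda}) \} \le 12\alpha$ for every $b \in A$.
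\end{lem}

\begin{proof}
 Since $A$ and $\supp(\mu)$ are finite, the family $(\cl_f(\lambda) : f \in \supp(\mu))$ takes finitely many values as $\lambda$ ranges over the weights with $\|\lambda\| \le R$. Let $W$ contain one such weight for each value. Every weight with $\|\lambda\| \le 3R$ then has a reduction in $W$. The matrix
 \[
  P(\lambda,\lambda') = \sum_f \mu(f) \, \sgn\big( |\cl_f(\lambda)| - |\cl_f(\lambda')| \big) \qquad (\lambda, \lambda' \in W)
 \]
 is antisymmetric. So the minimax theorem gives a probability measure $\Pi$ on $W$ such that
 \begin{equation}\label{lottery}
  \sum_{\lambda' \in W} \Pi(\lambda') P(\lambda, \lambda') \le 0 \quad \text{for all } \lambda \in W .
 \end{equation}

 Fix $b \in A$. Draw $\lambda_0, \lambda_1, \lambda_2$ from $\Pi$ and $f$ from $\mu$, all independently. Put
 \[
  r_i = |\cl_f(\lambda_i)|, \qquad s_i = |\cl_f(\lambda_i) \cup \{b\}| .
 \]
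 We have $\|\lambda_1 + \lambda_2 + \delta_b\| \le 3R$. Let $\lambda^* \in W$ be a reduction of this weight, chosen as a function of $(\lambda_1,\lambda_2)$. With probability at least $1 - \alpha$, the set $\cl_f(\lambda^*)$ contains $\cl_f(\lambda_1) \cup \cl_f(\lambda_2) \cup \{b\}$, and so has size at least $\max(s_1,s_2)$. Since $\lambda^*$, $\lambda_0$ and $f$ are independent, (\ref{lottery}) gives
 \[
  0 \ge \EE \, \sgn\big( |\cl_f(\lambda^*)| - r_0 \big) \ge \EE \, \sgn\big( \max(s_1,s_2) - r_0 \big) - 2\alpha .
 \]
 By symmetry in the three indices, $\EE Z \le 6\alpha$, where
 \[
  Z = \sum_{i < 3} \sgn\Big( \max_{j \ne i} s_j - r_i \Big) .
 \]

 Suppose that $r_0, r_1, r_2$ are not all equal. Replacing each $s_j$ by $r_j$ does not increase $Z$. After this replacement, the three terms are $-1,1,1$ in some order if the maximum is attained once, and $0,0,1$ if it is attained twice. So $Z \ge 1$. Suppose instead that $r_0 = r_1 = r_2$. Then every term is nonnegative, and if $b \notin \cl_f(\lambda_0)$, the terms for $i = 1,2$ equal $1$. In all cases, $Z$ is at least the indicator of the event $b \notin \cl_f(\lambda_0)$. Hence
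 \[
  \Pr[ b \notin \cl_f(\lambda_0) ] \le 6\alpha .
 \]

 By Markov's inequality, every $f$ outside a set of measure at most $12\alpha$ satisfies $\Pi\{ \lambda : b \in \cl_f(\lambda) \} \ge 1/2$. Let $\overline{\lambda} = \sum_{\lambda \in W} \Pi(\lambda) \lambda$, which does not depend on $b$. For such an $f$, and any $g \in [f]_C$ with $g(b) \ne f(b)$, we get $\overline{\lambda}(f \triangle g) \ge 1/2$. That is, $b \in \cl_f(2\overline{\lambda})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{finitary}]
 Let $u = d/\eps \ge 2$ and $R = \lceil 2^{12} u \log u \rceil$. Then $2R \le 2^{14}u^2$, so $\log(3R^2+1) \le 32 \log u$. Therefore
 \begin{equation}\label{choiceofR}
  R\alpha/8 = R\eps/96 > d \log(3R^2+1) .
 \end{equation}
 Start with $C = \emptyset$ and the point mass at $p$, a stage with error and entropy $0$. Apply Lemma \ref{step} as long as the stage is not final. After $R$ applications we would have $|C| \le 3R^2$ and entropy at least $R\alpha/8$. But the entropy is at most $\log|S_\varphi(C)| \le d \log(|C|+1)$, contradicting (\ref{choiceofR}). So we reach a final stage $(C,\mu)$ with $|C| \le 3R^2$ and error at most $\alpha$. This gives (i).

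 Take $\overline{\lambda}$ from Lemma \ref{stop}. The family $\{ f \triangle g : f, g \in S \}$ has VC-dimension less than $10d$, since it has at most $(10e)^{2d} < 2^{10d}$ traces on a set of size $10d$. Apply Fact \ref{facts}(3) to $\overline{\lambda}/\|\overline{\lambda}\|$ with $\eta = 1/(2R)$. We get $U \subseteq B$ of size $O(dR \log R)$ that meets $f \triangle g$ whenever $\overline{\lambda}(f \triangle g) \ge 1/2$. (If $\overline{\lambda} = 0$, take $U = \emptyset$.)

 If $b \in \cl_f(2\overline{\lambda})$, then every $g \in [f]_C$ with $g(b) \ne f(b)$ differs from $f$ on $U$. So $f \rest (C \cup U)$ decides $b$. As $12\alpha = \eps$, the pair $(C \cup U, \mu)$ satisfies (ii). Its size is
 \[
  |C \cup U| \le 3R^2 + O(dR\log R) = O(u^2 \log^2 u) . \qedhere
 \]
\end{proof}

It remains to pass to an elementary extension. For $\overline{z} = (z_i : i < k)$ and $s \in \{0,1\}^k$, let
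\[
 \gamma_s(x;\overline{z}) = \bigwedge_{i<k} \varphi(x;z_i)^{s(i)} .
\]

\begin{proof}[Proof of (iii) and (b) in Theorem \ref{main}]
 For each finite $A \subseteq B$, apply Proposition \ref{finitary} with $\eps/2$. We may take $C$ nonempty and list it as a $k$-tuple $\overline{c}_A$, with repetitions if necessary. Let $\nu_A$ be the law of $f(\overline{c}_A) \in \{0,1\}^k$, where $f$ is drawn from $\mu$. For $b \in A$, the set of $s$ with $\gamma_s(x;\overline{c}_A) \vdash \varphi(x;b)^{p(b)}$ has $\nu_A$-measure at least $1-\eps$.

 Let $\cU$ be an ultrafilter on the finite subsets of $B$ that contains $\{A : b \in A\}$ for each $b \in B$. Let $(N;B')$ be the ultrapower of $(M;B)$ by $\cU$, let $\overline{c}$ be the class of $(\overline{c}_A)_A$, and let $\nu = \lim_\cU \nu_A$. By {\L}o\'s's theorem, $\gamma_s(x;\overline{c})$ is consistent whenever $\nu(s) > 0$. So $\nu$ is a probability measure on the $\varphi$-types over $\overline{c}$. For $b \in B$, the set of $s$ with $\gamma_s(x;\overline{c}) \vdash \varphi(x;b)^{p(b)}$ equals the corresponding set for $\overline{c}_A$, for $\cU$-almost all $A$. So it has $\nu$-measure at least $1 - \eps$.
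\end{proof}

To obtain a single defining formula, we must also describe the measure with few parameters. We do this by reweighting, following \cite{cai}.

\begin{proof}[Proof of Corollary \ref{honest}]
 Apply Proposition \ref{finitary} with $\eps = 1/10$, and list $C$ as a $k$-tuple $\overline{c}$ as above. Let $Q$ be the set of $s$ for which $\gamma_s(x;\overline{c})$ is consistent, so $|Q| \le (k+1)^d$. Let $\nu$ be the law of $f(\overline{c})$, and put
 \[
  \theta_s(y;\overline{z}) = \forall x \, \big( \gamma_s(x;\overline{z}) \rightarrow \varphi(x;y) \big), \qquad D = (A \cap p^+) \cup (B - p^+) .
 \]
 Say that $s \in Q$ \emph{errs} at $b \in D$ if the truth value of $\theta_s(b;\overline{c})$ is not $p(b)$. At each $b \in D$, the erring $s$ have $\nu$-measure at most $1/5$. For $b \in A \cap p^+$ this follows from both conclusions of the proposition. For $b \notin p^+$ it follows from the first, because $\theta_{f(\overline{c})}(b;\overline{c})$ implies $f(b) = 1$.

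 Give each $s \in Q$ mass $1$, and repeat the following step while it is possible. Choose $b \in D$ at which the erring $s$ carry at least half of the total mass, and halve their masses. Each step multiplies the total mass by at most $3/4$. After $t$ steps, averaging with respect to $\nu$ shows that some $s$ has been halved at most $t/5$ times. So $2^{-t/5} \le |Q| (3/4)^t$. Since $\log(4/3) > 2/5$, this gives $t \le t_0$, where $t_0 = \lfloor 5d \log(k+1) \rfloor$.

 Thus the process stops after choosing some $b_0, \dots, b_{t-1}$ with $t \le t_0$. Consider the statement ``the $s \in Q$ satisfying $\theta_s(y;\overline{c})$ carry more than half of the final mass.'' It holds on $A \cap p^+$ and fails on $B - p^+$. It is a Boolean combination of the formulas $\exists x \, \gamma_s(x;\overline{c})$, $\theta_s(b_i;\overline{c})$ and $\theta_s(y;\overline{c})$, and the combination depends only on the string $(p(b_i) : i < t)$. There are fewer than $2^{t_0+1}$ such strings. Since $|B| \ge 2$, we can code the string by the equalities among $t_0 + 2$ further parameters from $B$. This gives one formula with $k + 2t_0 + 2 = O(d^2 \log^2 d)$ parameters.
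\end{proof}

\begin{rem}
 Apply Corollary \ref{honest} to the incidence relation of a class of VC-dimension $d$. It gives a sample compression scheme of the same order of size as that of \cite{cai}, now with a first-order definable reconstruction. A bound $k = O(d)$ in Theorem \ref{main}(iii) for $\eps = 1/5$ would give a scheme of size $O(d)$ by the same reweighting. This would prove the conjecture of Floyd and Warmuth \cite{fw}, which we leave open.
\end{rem}

\section{Stable $\varphi$ and Lower Bounds}\label{Section_stable}

When $\varphi$ is stable, the parameters $e_i$ in a chain are unnecessary. No assumption on the rest of $T$ is needed.

\begin{prop}\label{stable}
 If $\varphi$ is stable, then every $\varphi$-type $p$ has a $\varphi$-isolated elementary $\varphi$-extension with at most $\dpr_\varphi(p) \le \ID(\varphi)$ new parameters.
\end{prop}

\begin{proof}
 Keep the notation of Definition \ref{chain}. Consider sequences $(\cD_i,c_i)_{i<n}$ such that $c_i \models q_i \rest Bc_{<i}$ and $p' = p \cup \{ \varphi(x;c_i)^{1-t_i} : i < n \}$ is consistent. By Lemma \ref{deviate}, such a sequence can be extended unless $p'$ is $\varphi$-isolated. So it suffices to show that $n \le \dpr_\varphi(p)$.

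 Build $I_0, \dots, I_{n-1}$ as in Lemma \ref{chainbound}. Then $(b_{i,0})_{i<n}$ and $(c_i)_{i<n}$ have the same type over $B$. So some $a \models p$ satisfies $\varphi(a;b_{i,0})^{1-t_i}$ for all $i < n$. Suppose that $\varphi(a;y)$ is constant on $I_i$, necessarily with value $1 - t_i$. Let $J$ be an infinite Morley sequence of $q_i$ over $B I_i a$. The sequence $I_i$ followed by $J$ is indiscernible, and by (\ref{limit}), $\varphi(a;y)$ has value $t_i$ on $J$. This gives $\varphi$ the order property, a contradiction. Hence $\varphi(a;y)$ is nonconstant on every row.
\end{proof}

The bounds in Theorem \ref{main}(a) and Proposition \ref{stable} are attained for every value of the rank.

\begin{exmp}
 Let $M = (\QQ; <, 0, \dots, n-1)$, let $B = \QQ \times \{0,\dots,n-1\}$, and let
 \[
  \varphi(x_0,\dots,x_{n-1}; u,v) = \bigvee_{i<n} (v = i \wedge x_i < u) .
 \]
 Then $\ID(\varphi) = n$. Let $p$ place every $x_i$ in the cut of $\sqrt{2}$. A finite $\varphi$-type confines each $x_i$ to an interval. If it implies $p$, then both endpoints of each interval lie in that cut. So $2n$ new parameters are needed, and $\dpr_\varphi(p) = n$.

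 Now replace $x_i < u$ by $x_i = u$. The resulting formula is stable and has independence dimension $n$. Let $p$ say that no $x_i$ is rational. A finite $\varphi$-type implying $p$ must set each $x_i$ equal to a new element. So $n$ new parameters are needed, and again $\dpr_\varphi(p) = n$.
\end{exmp}

The bound in Theorem \ref{main}(b) is optimal up to squaring and logarithmic factors, even for stable formulas.

\begin{exmp}
 In an infinite set, let $\varphi(x_0,\dots,x_{d-1};y)$ be $\bigvee_{i<d} y = x_i$, so $\ID(\varphi) = d$. Let $B$ be finite with $|B| > d/\eps$, so that $B' = B$, and let $p$ be identically $0$. Suppose that $C \subsetneq B$ $\eps$-isolates $p$, with measure $\nu$. A type over $C$ implies $\neg\varphi(x;b)$ for $b \in B - C$ only if it contains $d$ positive instances. So such types have measure at least $1 - \eps$. On the other hand, each $c \in C$ is positive with probability at most $\eps$. Hence $|C| \ge (1-\eps)d/\eps$.
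\end{exmp}

Finally, Definition \ref{epsiso} allows different formulas of $p$ to be implied by different types over $C$, none of which need be complete over $B$. This is essential for a polynomial bound. Over a finite set $B$, the method of \cite{bks} averages complete types and lists isolating parameters for each of them. The next example shows that any such list can be exponentially long, however the parameters are shared.

\begin{exmp}\label{expo}
 Fix $s \ge 2$ and an index set $I$ of size $s^2$. Let $B$ consist of elements $b_i$, for $i \in I$, and $b_J$, for $J \subseteq I$ with $|J| \le s$. Take a bipartite graph $\varphi$ with $B$ as its $y$-side, whose $x$-side realizes exactly the following types. The type $p$ is identically $0$. For $i \in I$, the type $f_i$ has value $1$ exactly at those $b_J$ with $i \in J$. The type $f_i'$ differs from $f_i$ only at $b_i$. Then $\ID(\varphi) \le \log(2s^2+1)$.

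 Let $C \subseteq B$ with $|C| < s$, and let $J = \{ i : b_i \in C \}$. Some $f_i$ agrees with $p$ on $C$, so $p \rest C \nvdash p$. The only members of $S_\varphi(B)$ that can be implied by their restrictions to $C$ are therefore $f_i$ and $f'_i$ with $i \in J$. All of these disagree with $p$ at $b_J$. So no weighted majority of types isolated over $C$ equals $p$. Such a representation needs at least $s = 2^{\Omega(\ID(\varphi))}$ parameters.
\end{exmp}

\end{document}
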